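\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Kc}{\mathcal{K}}
\DeclareMathOperator{\Teich}{Teich}
\DeclareMathOperator{\TE}{TE}
\DeclareMathOperator{\HE}{HE}
\DeclareMathOperator{\AEx}{AE}
\DeclareMathOperator{\PE}{PE}
\DeclareMathOperator{\Dil}{Dil}
\DeclareMathOperator{\En}{E}
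\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}

\title[Extremal mappings of K3 surfaces]{Extremal mappings of K3 surfaces and symmetric-space distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Teichm\"uller space of unit volume Ricci-flat metrics on the K3 manifold is open and dense in the symmetric space of $\mathrm{O}(3,19)$. Farb and Looijenga asked for extremal maps that realize the symmetric-space distance $d$. We prove that the two potentials with which they solved the corresponding problem for flat tori both fail for K3.

We then prove an existence and uniqueness theorem of Teichm\"uller type for a new potential, the \emph{area expansion}, which depends on a map and on a triple of K\"ahler forms on its target. For every pair of metrics, $d$ is the value of the resulting max--min problem. Off a closed set of pairs of codimension at least two, this problem has a unique solution. The extremal map is a real-analytic volume-preserving diffeomorphism, composed of three biholomorphisms. The distance formula extends to all compact irreducible hyperk\"ahler manifolds. We also give a potential that needs no triple. It is always at least $d$, and on an open set of pairs that contains the diagonal it takes the value $d$ on exactly one map.
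\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be the K3 manifold. The positive definite $3$-planes in $H^2(M;\Rb)$ form the $57$-dimensional symmetric space
\[
X=\mathrm{O}(3,19)/(\mathrm{O}(3)\times \mathrm{O}(19)).
\]
For $P_0,P_1\in X$, the orthogonal projection $\pi:P_1\to P_0$ has singular values $\cosh\theta_k$ with $\theta_1\ge\theta_2\ge\theta_3\ge0$, and the invariant distance is
\[
d(P_0,P_1)=\sqrt{\theta_1^2+\theta_2^2+\theta_3^2}.
\]
Fix a connected component of the space of unit volume Ricci-flat metrics on $M$, and let $\Teich(M)$ be its quotient by the diffeomorphisms isotopic to the identity. The classes of the parallel $2$-forms of such a metric $g$ make up a plane $P_g\in X$, its \emph{period}. By the Torelli theorem, $g\mapsto P_g$ identifies $\Teich(M)$ with an open dense subset of $X$. So $d$ is a metric on $\Teich(M)$, defined through cohomology.

One would like to understand $d$ as Teichm\"uller understood the hyperbolic metric, namely as the distortion of a best map $(M,g_0)\to(M,g_1)$. For flat tori of any dimension this was achieved by Farb and Looijenga \cite{FL26}, after work of Greenfield and Ji \cite{GJ21} on Finsler distances. They introduced two \emph{Teichm\"uller potentials}, the total expansion $\TE$ and the Hilbert-Schmidt expansion $\HE$, and showed that among volume-preserving maps each is minimized exactly by the affine ones. This also covers the $9$-dimensional families of flat Kummer orbifolds in $X$. For smooth Ricci-flat metrics they posed the problem of finding the extremal maps, and proposed $\HE$ as the potential \cite[\S3]{FL26}.

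Two things make K3 different from a torus. There are no affine maps, so a candidate for the extremal map has to be found. And, as we shall see, $\TE$ and $\HE$ give the wrong answer. This paper supplies both the maps and potentials that fit them. The potentials use the fact that self-dual $2$-forms at different points of $M$ can be compared by parallel transport.

\subsection{Main theorem}
Let $g_0,g_1$ represent points of $\Teich(M)$. We write $\Fc$ for the set of Lipschitz maps $f:(M,g_0)\to(M,g_1)$ that are homotopic to the identity and volume-preserving, in the sense that $|\mathrm{Jac}_f|=1$ almost everywhere. A \emph{frame} of a Ricci-flat metric is an orthonormal basis of its space of parallel $2$-forms. To a map $f$ and a frame $\eta=(\eta_1,\eta_2,\eta_3)$ of $g_1$ we attach in \S\ref{subsec:defs} three \emph{area dilatations} $A_k(f;\eta)$ and an \emph{area expansion} $\AEx(f;\eta)$. We also define there the \emph{unobstructed} frames. For every pair $(g_0,g_1)$ these form an open set of full measure.

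\begin{theorem}[{\bf Main Theorem}]\label{thm:main}
Let $g_0,g_1$ represent any two points of $\Teich(M)$.
\begin{enumerate}
\item For each unobstructed frame $\eta$ of $g_1$, exactly one map $F_\eta\in\Fc$ minimizes all three area dilatations $A_k(\,\cdot\,;\eta)$. It is a real-analytic diffeomorphism isotopic to the identity. It is a composite of three maps between Ricci-flat K3 manifolds, each biholomorphic for a suitable choice of parallel complex structures.
\smallskip
\item The area expansion induces the symmetric-space distance:
\begin{equation}\label{eq:main}
d(g_0,g_1)=\sup_\eta\ \inf_{f\in\Fc}\ \AEx(f;\eta),
\end{equation}
where $\eta$ runs over the unobstructed frames of $g_1$.
\smallskip
\item There is a closed set $Z\subset\Teich(M)\times\Teich(M)$ of Hausdorff codimension at least $2$ off which this extremal problem has a unique solution. That is, if $(g_0,g_1)\notin Z$, then the supremum is attained by exactly one frame $\eta$, up to the signs of the $\eta_k$, and for this frame and every $f\in\Fc$,
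\[
\AEx(f;\eta)\ge d(g_0,g_1),\quad\text{with equality if and only if } f=F_\eta.
\]
\end{enumerate}
\end{theorem}

\begin{remarks}\label{rems:main}\
\begin{enumerate}
\item The frame in Part (3) consists of the singular vectors of $\pi$. It plays the role of the terminal quadratic differential of a Teichm\"uller map. A supremum over auxiliary data also occurs in Kerckhoff's formula for the classical Teichm\"uller distance \cite{Ker80}.
\item The angles $\theta_k$ are recovered individually, and by minimization alone. For all pairs and for $k=1,2,3$,
\begin{equation}\label{eq:angles}
\inf_{f\in\Fc}\min_\eta A_k(f;\eta)=\cosh\theta_{4-k}\cdots\cosh\theta_3 .
\end{equation}
\item An exceptional set of codimension $2$ is to be expected for any potential. Baraglia \cite{Bar23} showed that the universal family over $\Teich(M)$ is a nontrivial smooth bundle over certain $2$-spheres. A $2$-sphere can be moved off a closed set of codimension greater than $2$. So no rule selects a diffeomorphism continuously for all pairs outside such a set.
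\item Theorem \ref{thm:hk} extends the construction of $F_\eta$ and the formula \eqref{eq:main} to hyperk\"ahler manifolds of every dimension.
\end{enumerate}
\end{remarks}

Call a pair of points of $\Teich(M)$ a \emph{holomorphic pair} if they can be represented by metrics that are K\"ahler for the same complex structure. This includes all pairs of equal points. Near the holomorphic pairs we can do without the frame, by using a second potential, the \emph{polar expansion} $\PE$.

\begin{theorem}[{\bf A potential without a frame}]\label{thm:polar}
For all $g_0,g_1$ and all $f\in\Fc$ we have $\PE(f)\ge d(g_0,g_1)$. There is an open subset of $\Teich(M)\times\Teich(M)$, containing every holomorphic pair, on which equality holds for exactly one $f\in\Fc$. This map is a smooth diffeomorphism isotopic to the identity.
\end{theorem}

We do not know whether $\inf\PE=d$ for all pairs. The potentials of \cite{FL26} already fail near the holomorphic pairs.

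\begin{theorem}[{\bf $\TE$ and $\HE$ do not give $d$}]\label{thm:fail}
There is an open subset of $\Teich(M)\times\Teich(M)$, containing every holomorphic pair of distinct points, on which
\[
\inf_{f\in\Fc}\TE(f)>d(g_0,g_1)\qquad\text{and}\qquad\inf_{f\in\Fc}\HE(f)>d(g_0,g_1).
\]
\end{theorem}

\subsection{Area dilatations of a Lipschitz map}\label{subsec:defs}
We now give the definitions. Let $\Hc_i$ be the $3$-dimensional space of parallel $2$-forms of $g_i$, with its pointwise inner product. Taking cohomology classes identifies it isometrically with $P_i:=P_{g_i}$, so we may regard $\pi$ as a map $\Hc_1\to\Hc_0$. Let $\nu$ be the volume form of $g_0$.

\medskip\noindent
{\bf Linear algebra.}
Let $\eta$ be a frame of $g_1$. The Gram--Schmidt process turns $(\pi\eta_1,\pi\eta_2,\pi\eta_3)$ into a frame $\omega$ of $g_0$. The classes $u_k:=[\eta_k]$ and $v_k:=[\omega_k]$ then satisfy
\begin{equation}\label{eq:GS}
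u_k\cdot v_j=0\quad(j>k),\qquad r_k:=u_k\cdot v_k>0 .
\end{equation}
Thus the matrix of $\pi$ is upper triangular with diagonal $(r_1,r_2,r_3)$. We call $\eta$ \emph{principal} if this matrix is $\mathrm{diag}(\cosh\theta_1,\cosh\theta_2,\cosh\theta_3)$. Principal frames exist, and they are unique up to signs when the $\theta_k$ are distinct.

Consider the positive definite $2$-planes
\[
W_1=\langle v_2,v_3\rangle,\qquad W_2=\langle u_1,v_3\rangle,\qquad W_3=\langle u_1,u_2\rangle .
\]
The space $W_k^\perp$ is Lorentzian. By \eqref{eq:GS}, the unit vectors $u_k$ and $v_k$ lie in the same component of its positive cone. In particular $r_k\ge1$. The planes
\begin{equation}\label{eq:path}
W_k\oplus\Rb\big((1-s)v_k+su_k\big),\qquad 0\le s\le1,\quad k=1,2,3,
\end{equation}
form a broken geodesic in $X$ from $P_0$ to $P_1$. A \emph{root} is a class $\delta\in H^2(M;\Zb)$ with $\delta\cdot\delta=-2$. We call $\eta$ \emph{unobstructed} if none of the planes \eqref{eq:path} is orthogonal to a root.

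\medskip\noindent
{\bf The self-dual derivative.}
At each $x\in M$, evaluation identifies $\Hc_0$ with the space of $g_0$-self-dual $2$-forms at $x$. A Lipschitz map $f:(M,g_0)\to(M,g_1)$ therefore defines, for almost every $x$, a linear map
\[
C_f(x):\Hc_1\to\Hc_0,\qquad \alpha\mapsto(f^*\alpha)^+_x .
\]
Its source and target do not depend on $x$, just as for the derivative of a map between flat tori. Let $\Vol_k$ denote the volume of the parallelepiped spanned by $k$ vectors of $\Hc_0$. The \emph{$k$th area dilatation} of $f$ is
\[
A_k(f;\eta):=\int_{M^k}\Vol_k\big(C_f(x_1)\eta_1,\dots,C_f(x_k)\eta_k\big)\,d\nu(x_1)\cdots d\nu(x_k),
\]
and $A_0:=1$. For example, $A_1$ is the $L^1$-norm of the self-dual part of $f^*\eta_1$. These numbers are positive for $f\in\Fc$, by Theorem \ref{thm:extremal} below.

\medskip\noindent
{\bf Teichm\"uller potentials.}
We put $\arccosh t:=0$ for $t<1$.

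\begin{definition}[{\bf Area expansion}]
For $f\in\Fc$ and a frame $\eta$ of $g_1$,
\[
\AEx(f;\eta):=\Big(\sum_{k=1}^3\arccosh^2\frac{A_k(f;\eta)}{A_{k-1}(f;\eta)}\Big)^{1/2}.
\]
\end{definition}

For a linear map $C$ write $|C|=(C^*C)^{1/2}$. For $f\in\Fc$ the singular values of $C_f(x)$ are at least $1$; see \eqref{eq:CB}.

\begin{definition}[{\bf Polar expansion}]
For $f\in\Fc$ put $S_0:=\int_M|C_f^*|\,d\nu$ and $S_1:=\int_M|C_f|\,d\nu$. These are self-adjoint operators on $\Hc_0$ and $\Hc_1$, and
\[
\PE(f):=\big(\tfrac12\tr\arccosh^2S_0+\tfrac12\tr\arccosh^2S_1\big)^{1/2}.
\]
\end{definition}

\subsection{Attributions}
The form of $\AEx$ and the summation by parts in Lemma \ref{lem:convex} are modeled on the treatment of $\TE$ in \cite{FL26}. Our lower bounds are calibration arguments; for calibrated maps in general see Hattori \cite{Hat23}. Alternating Yau's theorem with changes of complex structure is familiar from the twistor paths used in proofs of Torelli theorems. The maps $F_\eta$ are analogues of Knothe's triangular maps \cite{Kno57}, and those of Theorem \ref{thm:polar} are analogues of Brenier's maps \cite{Bre91}. Both uniqueness proofs use Calabi's argument in the form that Donaldson \cite{Don06} gave it for constraints with negative chords. Elliptic systems for triples of $1$-forms, like the one in \S\ref{subsec:polarproof}, are a standard means of perturbing hyperk\"ahler structures \cite{Don06,Fos19}.

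\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We first find the maps that minimize the area dilatations for a given frame. A convexity argument then singles out the principal frame.

\subsection{Setup}
For $2$-forms on $(M,g_0)$ we have $\alpha\wedge\beta=(\langle\alpha^+,\beta^+\rangle-\langle\alpha^-,\beta^-\rangle)\nu$. We use the following standard facts; see \cite[Ch.~VIII]{BHPV04}, \cite[\S12.K]{Bes87} and \cite{Yau78}, and for (K3) also \cite[\S4]{AV15} and \cite{Loo21}.

\begin{enumerate}
\item[(K1)] Let $\mu$ be a positive volume form of total volume $1$. A triple of smooth closed $2$-forms is a frame of a Ricci-flat metric with volume form $\mu$ if and only if $\beta_i\wedge\beta_j=\delta_{ij}\mu$. The triple determines the metric. Each $\sqrt2\beta_k$ is the K\"ahler form of a parallel complex structure, and the other two forms are the real and imaginary parts of a holomorphic $2$-form, in some order.
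\item[(K2)] The K\"ahler cone of a complex K3 surface is a component of the set of real $(1,1)$-classes of positive square that are orthogonal to no root of type $(1,1)$. A K\"ahler class of square $1$ contains a unique K\"ahler form $\beta$ with $\beta\wedge\beta=\mu$, and $\beta$ depends smoothly on the class.
\item[(K3)] The \emph{walls} $\{P\in X:P\perp\delta\}$, for $\delta$ a root, form a locally finite family of submanifolds of codimension $3$. The period map is a diffeomorphism of $\Teich(M)$ onto their complement, and locally the metrics can be chosen to depend smoothly on their periods. An automorphism of a complex K3 surface that acts trivially on $H^2$ is the identity.
\end{enumerate}

The pullback of a smooth closed form by a Lipschitz map is bounded, is closed as a current, and represents the pulled-back class. Integrals of products of such forms compute cup products. In particular a bounded exact $2$-form $\gamma$ satisfies
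\begin{equation}\label{eq:stokes}
\int_M\gamma\wedge\gamma=0,\qquad\text{that is,}\qquad\|\gamma^+\|_{L^2}=\|\gamma^-\|_{L^2},
\end{equation}
and every $f\in\Fc$ satisfies
\begin{equation}\label{eq:mean}
\int_MC_f\,d\nu=\pi .
\end{equation}

Let $f\in\Fc$. Since $f$ has degree $1$, its Jacobian is $+1$ almost everywhere. So for any frame $\eta$ of $g_1$ we have $f^*\eta_i\wedge f^*\eta_j=\delta_{ij}\nu$. Choose a frame $\omega$ of $g_0$. Let $C$ be the matrix of $C_f(x)$, so that $C_{ij}\,\nu=\omega_i\wedge f^*\eta_j$. Let $B$ be the matrix whose columns are the forms $(f^*\eta_j)^-_x$, written in an orthonormal basis. Then
\begin{equation}\label{eq:CB}
C^TC=1+B^TB .
\end{equation}

A map is determined by what it does to a frame, in the following sense.

\begin{lemma}\label{lem:rigid}
Let $f,F\in\Fc$, where $F$ is a diffeomorphism. If $f^*\eta_k=F^*\eta_k$ almost everywhere for $k=1,2,3$, then $f=F$.
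\end{lemma}

\begin{proof}
The Lipschitz map $\phi=f\circ F^{-1}$ preserves the frame $\eta$. So its derivative is almost everywhere a $g_1$-isometry that commutes with the parallel complex structures. A Lipschitz map with complex linear derivative is holomorphic. Hence $\phi$ is a holomorphic local isometry of a closed simply connected manifold, and so an automorphism. It acts trivially on $H^2$, so it is the identity by (K3).
\end{proof}

\subsection{Minimizing the area dilatations}
Fix a frame $\eta$ of $g_1$, and let $\omega,u_k,v_k,r_k$ be as in \eqref{eq:GS}. Call $f\in\Fc$ \emph{triangular} if the matrix of $C_f(x)$ is almost everywhere upper triangular with nonnegative diagonal. This means that
\begin{equation}\label{eq:triangular}
f^*\eta_k\wedge\omega_j=0\quad(j>k),\qquad f^*\eta_k\wedge\omega_k\ge0 .
\end{equation}

\begin{theorem}[{\bf Triangular maps minimize the area dilatations}]\label{thm:extremal}\
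\begin{enumerate}
\item Every $f\in\Fc$ satisfies $A_k(f;\eta)\ge r_1\cdots r_k$ for $k=1,2,3$. Equality holds for all three $k$ if and only if $f$ is triangular.
\item A triangular map exists if and only if $\eta$ is unobstructed. It is then unique, and it has the properties listed in Theorem \ref{thm:main}(1).
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Part (1)]
The integrand of $A_k$ is the norm of the exterior product of the vectors $C_f(x_i)\eta_i$ in $\bigwedge^k\Hc_0$. By \eqref{eq:mean} and Fubini's theorem, the integral of this exterior product is the exterior product of $\pi\eta_1,\dots,\pi\eta_k$. That has norm $r_1\cdots r_k$, which proves the inequality.

Equality holds if and only if the exterior product is almost everywhere a nonnegative multiple of its integral. This is the case for a triangular map. Conversely, suppose that equality holds for all $k$. For $k=1$ it says that $C_f(x)\eta_1\in\Rb_{\ge0}\,\omega_1$. It follows that
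\[
A_2=r_1\int_M\sqrt{C_{22}^2+C_{32}^2}\,d\nu .
\]
As $\int C_{22}\,d\nu=r_2$, equality for $k=2$ gives $C_{32}=0$ and $C_{22}\ge0$. Then $A_3=r_1r_2\int|C_{33}|\,d\nu$, and equality for $k=3$ gives $C_{33}\ge0$.
\end{proof}

\begin{proof}[Proof of Part (2)]
\emph{Existence.} Suppose that $\eta$ is unobstructed. Starting from $h_0=g_0$, we construct smooth forms $\beta_k\in u_k$ and Ricci-flat metrics $h_1,h_2,h_3$ with volume form $\nu$ and with frames
\[
(\beta_1,\omega_2,\omega_3),\qquad(\beta_1,\beta_2,\omega_3),\qquad(\beta_1,\beta_2,\beta_3).
\]
Assume that $h_{k-1}$ has been constructed. Its frame contains $\omega_k$. Let $J_k$ be the $h_{k-1}$-parallel complex structure with K\"ahler form $\sqrt2\omega_k$. Its space of real $(1,1)$-classes is $W_k^\perp$, and $v_k$ is a K\"ahler class. By (K2), the class $u_k$ is K\"ahler for $J_k$ if and only if the $k$th edge of the path \eqref{eq:path} meets no wall. This holds by assumption. Let $\beta_k\in u_k$ be the K\"ahler form with $\beta_k\wedge\beta_k=\nu$. As it has type $(1,1)$, its wedge product with each of the two members of the frame other than $\omega_k$ vanishes. By (K1), replacing $\omega_k$ by $\beta_k$ gives a frame of a Ricci-flat metric $h_k$. Doing the same for the normalized classes between $v_k$ and $u_k$ joins $h_{k-1}$ to $h_k$ through Ricci-flat metrics.

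So $h_3$ lies in our component, and it has period $P_1$. By (K3) there is a diffeomorphism $F$ isotopic to the identity with $F^*g_1=h_3$. It is volume-preserving because $h_3$ has volume form $\nu$. The $h_3$-parallel forms $F^*\eta_k$ and $\beta_k$ are cohomologous, hence equal. We have $\beta_k\wedge\omega_j=0$ for $j>k$ because both forms belong to the frame of $h_k$. We have
\begin{equation}\label{eq:positive}
\beta_k\wedge\omega_k>0\quad\text{everywhere}
\end{equation}
because both forms are K\"ahler for $J_k$. Thus $F$ is triangular.

The map $F$ is the composite
\[
(M,g_0)\xrightarrow{\ \mathrm{id}\ }(M,h_1)\xrightarrow{\ \mathrm{id}\ }(M,h_2)\xrightarrow{\ F\ }(M,g_1),
\]
and $J_k$ is parallel for both $h_{k-1}$ and $h_k$. So each arrow is biholomorphic for parallel complex structures. Holomorphic coordinates for a K\"ahler metric are harmonic, and the harmonic coordinates of an Einstein metric define its real-analytic structure \cite[Ch.~5]{Bes87}. Hence each arrow is real-analytic.

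\smallskip\noindent
\emph{Necessity and uniqueness.} Now let $\eta$ be arbitrary, let $f\in\Fc$ be triangular, and put $\alpha_k=f^*\eta_k$. We show by induction that the $k$th step above can be carried out and that $\alpha_k=\beta_k$ almost everywhere.

Assume this for the earlier steps, so that $h_{k-1}$ and $J_k$ are defined. The form $\alpha_k$ has zero wedge product with $\beta_i=\alpha_i$ for $i<k$, and by \eqref{eq:triangular} with $\omega_j$ for $j>k$. So it has type $(1,1)$ for $J_k$. Since $\alpha_k\wedge\alpha_k=\nu$ and $\alpha_k\wedge\omega_k\ge0$, it is positive definite. Since it is also bounded, $\alpha_k\ge\varepsilon\omega_k$ for some $\varepsilon>0$. Its local potentials have bounded Laplacian and so are continuous. By Richberg's smoothing theorem \cite{Ric68}, a closed strictly positive $(1,1)$-current with continuous potentials is cohomologous to a K\"ahler form. Hence $u_k$ is a K\"ahler class, the $k$th edge meets no wall, and $\beta_k$ is defined.

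The form $\gamma=\alpha_k-\beta_k$ is bounded and exact, and $\gamma\wedge(\alpha_k+\beta_k)=0$. On the real $(1,1)$-forms at a point the wedge product has signature $(1,3)$, and $\alpha_k+\beta_k$ has positive square. So $\gamma\wedge\gamma<0$ wherever $\gamma\ne0$. By \eqref{eq:stokes}, $\gamma=0$ almost everywhere. This completes the induction. Thus $\eta$ is unobstructed, and $f=F$ by Lemma \ref{lem:rigid}.
\end{proof}

We denote the triangular map by $F_\eta$. Next we check that obstructions are rare.

\begin{lemma}\label{lem:generic}\
\begin{enumerate}
\item For every pair $(g_0,g_1)$, the unobstructed frames form an open set of full measure.
\item Let $Z$ be the set of pairs for which either two of the $\theta_k$ coincide, or they are distinct and the principal frame is obstructed. Then $Z$ is closed and has Hausdorff codimension at least $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
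(1) The set is open because the union of the walls is closed. Each $W_k$ contains $u_1$ or $v_3$. So $\eta$ is unobstructed if no root is orthogonal to $u_1$ or to $v_3$. By \eqref{eq:GS}, $v_3$ is proportional to $(\pi^*)^{-1}u_3$. A root $\delta$ is orthogonal to neither $P_0$ nor $P_1$. Hence $\delta\cdot u_1=0$ and $\delta\cdot v_3=0$ are nontrivial linear conditions on $u_1$ and $u_3$ respectively. Each defines a null set of frames, and there are countably many roots.

(2) In exponential coordinates at $P_0$, the $\theta_k$ are the singular values of a real $19\times3$ matrix. The matrices with a repeated singular value form a closed set of codimension $2$. Let $Y\subset X\times X$ be the open set where the $\theta_k$ are distinct. On $Y$ the path \eqref{eq:path} of the principal frame is independent of the signs and varies smoothly. It follows that $Z$ is closed. For fixed $k$ and $s$, the plane \eqref{eq:path} defines an $\mathrm{O}(3,19)$-equivariant map $Y\to X$. This is a submersion, as $X$ is homogeneous. So for each $k$ the preimage of a wall in $Y\times[0,1]$ has codimension $3$, and its projection to $Y$ has codimension at least $2$.
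\end{proof}

\subsection{A convexity lemma}
Put $\psi(x):=\arccosh^2(e^x)$ for $x\in\Rb$, so that $\psi(x)=0$ for $x\le0$. Then
\[
d(g_0,g_1)^2=\sum_k\psi(\log\cosh\theta_k),\qquad \AEx(f;\eta)^2=\sum_k\psi(\log A_k-\log A_{k-1}).
\]

\begin{lemma}\label{lem:convex}
The function $\psi$ is convex, and strictly convex on $[0,\infty)$. Given $x_1\ge x_2\ge x_3\ge0$, there are $q_1,q_2,q_3\ge0$ such that for every $y\in\Rb^3$,
\[
\sum_k\psi(y_k)-\sum_k\psi(x_k)\ \ge\ \sum_kq_k\sum_{i\le k}(y_i-x_i),
\]
with strict inequality unless $y=x$.
\end{lemma}

\begin{proof}
If $e^x=\cosh\theta$ with $\theta>0$, then $\psi'(x)=2\theta\coth\theta$. This increases strictly from the limit $2$ at $x=0$, which proves the first assertion. Let $p_k$ be the right derivative of $\psi$ at $x_k$, and let $p_4=0$. Then $\psi(y_k)-\psi(x_k)\ge p_k(y_k-x_k)$, strictly unless $y_k=x_k$. Sum by parts and take $q_k=p_k-p_{k+1}$.
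\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Part (1) and of \eqref{eq:angles}]
Part (1) follows from Theorem \ref{thm:extremal}. The number $r_1\cdots r_k=\Vol_k(\pi\eta_1,\dots,\pi\eta_k)$ is continuous in $\eta$, and its minimum is the product of the $k$ smallest singular values of $\pi$. Unobstructed frames are dense, so Theorem \ref{thm:extremal} also gives \eqref{eq:angles}.
\end{proof}

From now on we write $c_k=\cosh\theta_k$ and $d=d(g_0,g_1)$.

\begin{proof}[Proof of Part (2)]
Let $\eta$ be unobstructed. The $r_k$ are the eigenvalues of a matrix with singular values $c_k$. By Weyl's inequalities \cite[Ch.~9]{MOA11}, the product of the $k$ largest of them is at most $c_1\cdots c_k$. Apply Lemma \ref{lem:convex} with $x$ the decreasing rearrangement of $(\log r_k)$ and with $y_k=\log c_k$. This gives
\begin{equation}\label{eq:upper}
\inf_{f\in\Fc}\AEx(f;\eta)^2\le\AEx(F_\eta;\eta)^2=\sum_k\psi(\log r_k)\le d^2 .
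\end{equation}
The last inequality is strict unless $(r_k)$ is a permutation of $(c_k)$.

For the opposite bound, apply the lemma with $x_k=\log c_k$ and $y_k=\log(A_k/A_{k-1})$. Together with Theorem \ref{thm:extremal}(1), it gives for every frame $\eta$ and every $f\in\Fc$
\begin{equation}\label{eq:lower}
\AEx(f;\eta)^2-d^2\ \ge\ \sum_kq_k\log\frac{A_k(f;\eta)}{c_1\cdots c_k}\ \ge\ \sum_kq_k\log\frac{r_1\cdots r_k}{c_1\cdots c_k}.
\end{equation}
Here the $q_k$ depend only on the $c_k$. The right side does not involve $f$, and it tends to $0$ as $\eta$ tends to a principal frame. Since unobstructed frames are dense, \eqref{eq:main} follows.
\end{proof}

\begin{proof}[Proof of Part (3)]
Take $Z$ from Lemma \ref{lem:generic} and let $(g_0,g_1)\notin Z$. The principal frame $\eta$ is unobstructed and has $r_k=c_k$. So $\AEx(F_\eta;\eta)=d$, and $\AEx(f;\eta)\ge d$ for all $f\in\Fc$ by \eqref{eq:lower}. If equality holds, the last clause of Lemma \ref{lem:convex} gives $A_k(f;\eta)=c_1\cdots c_k$ for all $k$. Then $f=F_\eta$ by Theorem \ref{thm:extremal}.

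Now let $\eta$ be any unobstructed frame that attains the supremum. We must show that it is principal. Equality holds throughout \eqref{eq:upper}, so $(r_k)$ is a permutation of $(c_k)$. Then $\sum r_k^2=\tr(\pi^*\pi)$, so the matrix of $\pi$ is diagonal. Suppose that $r_j<r_{j+1}$ for $j=1$ or $j=2$. We construct a map $f\in\Fc$ with $\AEx(f;\eta)<d$, which is a contradiction.

Let $\phi\neq\mathrm{id}$ be a $C^1$-small Hamiltonian diffeomorphism, for the symplectic form $\omega_3$ if $j=1$ and for $\eta_1$ if $j=2$. Put $f=F_\eta\circ\phi$ in the first case and $f=\phi\circ F_\eta$ in the second. Then $f\in\Fc$. We claim that
\[
A_k(f;\eta)=r_1\cdots r_k\qquad\text{for } k\ne j.
\]
By \eqref{eq:positive}, the determinant of the three vectors $C_f(x_i)\eta_i$ in the basis $\omega$ is positive on $M^3$ when $\phi$ is small. So $A_3$ is the integral of this determinant, which is $r_1r_2r_3$. If $j=2$, then $f^*\eta_1=F_\eta^*\eta_1$, so $A_1=r_1$. If $j=1$, then $f^*\eta_i\wedge\omega_3=\phi^*(\beta_i\wedge\omega_3)=0$ for $i=1,2$. So $C_f(x_1)\eta_1$ and $C_f(x_2)\eta_2$ lie in $\langle\omega_1,\omega_2\rangle$. Their determinant is again positive, and $A_2=r_1r_2$. This proves the claim.

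Since $f\ne F_\eta$, Theorem \ref{thm:extremal} gives $A_j(f;\eta)=e^\varepsilon r_1\cdots r_j$ with $\varepsilon>0$, and $\varepsilon$ is small when $\phi$ is. Passing from $F_\eta$ to $f$ thus replaces the arguments $\log r_j<\log r_{j+1}$ of $\psi$ by $\log r_j+\varepsilon$ and $\log r_{j+1}-\varepsilon$. By strict convexity, $\AEx(f;\eta)<d$.
\end{proof}

\begin{example}[{\bf Holomorphic pairs}]\label{ex:hol}
Let $g_0$ and $g_1$ be K\"ahler for the same complex structure. They have the same volume form, and frames $(\omega_1,\omega_2,\omega_3)$ and $\eta=(\eta_1,\omega_2,\omega_3)$ with $\omega_2+i\omega_3$ holomorphic and $\omega_1,\eta_1$ K\"ahler. Here $\theta_2=\theta_3=0$, the frame $\eta$ is principal, and $F_\eta$ is the identity map of the complex surface. Its self-dual derivative is $\mathrm{diag}(m(x),1,1)$, where $m\,\nu=\omega_1\wedge\eta_1$.
\end{example}

\begin{example}[{\bf Linear maps and flat tori}]\label{ex:linear}
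Let $L$ be a linear map of determinant $1$ between oriented Euclidean $4$-spaces, with singular values $\sigma_1\ge\dots\ge\sigma_4$. In oriented orthonormal bases that diagonalize it, $L$ pulls $e^{12}+e^{34}$ back to $\sigma_1\sigma_2e^{12}+\sigma_3\sigma_4e^{34}$, and similarly for the other two standard self-dual forms. So its self-dual derivative has the singular values
\[
\cosh\log(\sigma_1\sigma_j),\qquad j=2,3,4,
\]
and the first is the largest. Moreover $\sum_{j\ge2}\log^2(\sigma_1\sigma_j)=\sum_i\log^2\sigma_i$. Our definitions make sense for flat $4$-tori if $\Hc_i$ is taken to be the space of parallel self-dual forms. On an affine diffeomorphism of unit volume tori that preserves orientation, $\PE$ and the area expansion for a principal frame therefore agree with $\TE$ and $\HE$. In particular our normalization of $d$ is that of \cite{FL26}.
\end{example}

\section{Potentials that need no frame}

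In this section we prove Theorems \ref{thm:polar} and \ref{thm:fail}.

\subsection{Minimizing the polar expansion}
By the polar decomposition of $\pi$, each frame $\omega$ of $g_0$ determines a unique frame $\eta$ of $g_1$ for which the matrix of $\pi$ is symmetric and positive definite. Through \S\ref{subsec:polarproof} we use such frames. Call $f\in\Fc$ \emph{polar} if the matrix of $C_f(x)$ is symmetric and positive definite almost everywhere. By \eqref{eq:CB} this is the equation
\begin{equation}\label{eq:polar}
C=\Phi(B),\qquad\text{where }\ \Phi(B):=(1+B^TB)^{1/2}.
\end{equation}

\begin{proposition}\label{prop:polar}
Every $f\in\Fc$ satisfies $\PE(f)\ge d$, with equality if and only if $f$ is polar.
\end{proposition}

\begin{proof}
For $\alpha\in\Hc_1$ and $\alpha'\in\Hc_0$, the singular value decomposition gives
\[
|\langle C_f\alpha,\alpha'\rangle|\le\langle|C_f|\alpha,\alpha\rangle^{1/2}\,\langle|C_f^*|\alpha',\alpha'\rangle^{1/2}.
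\]
Integrate, using \eqref{eq:mean} and the Cauchy--Schwarz inequality. We find that $\pi=S_0^{1/2}KS_1^{1/2}$ with $K$ of operator norm at most $1$. Let $a_k\geq1$ and $b_k\geq1$ be the eigenvalues of $S_0$ and $S_1$ in decreasing order. Taking norms of exterior powers gives $c_1\cdots c_k\le\prod_{i\le k}\sqrt{a_ib_i}$. By Lemma \ref{lem:convex},
\[
d^2\le\sum_k\psi\big(\tfrac12\log a_k+\tfrac12\log b_k\big)\le\tfrac12\sum_k\big(\psi(\log a_k)+\psi(\log b_k)\big)=\PE(f)^2 .
\]
Equality forces $a_k=b_k=c_k$. Then $\int\tr|C|\,d\nu=\sum c_k=\int\tr C\,d\nu$. For any real square matrix $\tr|C|\ge\tr C$, with equality only if $C=|C|$. So $f$ is polar. Conversely, if $f$ is polar, then $S_0$, $S_1$ and $\pi$ have the same matrix, and $\PE(f)=d$.
\end{proof}

\subsection{A linear algebra lemma}
Existence and uniqueness for \eqref{eq:polar} both come from a contraction property of $\Phi$ in a weighted norm. Fix $\rho\ge1$ and put $(w_1,w_2,w_3)=(\rho^{-1},1,1)$. For a $3\times3$ matrix $B$ with columns $B_j$, put
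\[
\|B\|_w^2=\sum_jw_j|B_j|^2 .
\]
Let $\Kc$ be the compact set of matrices with columns $(b,0,0)$, where $1+|b|^2\le\rho^2$.

\begin{lemma}\label{lem:contract}
There are $\kappa<1$ and $\varepsilon>0$ such that for every $B$ within $\|\cdot\|_w$-distance $\varepsilon$ of $\Kc$:
\begin{enumerate}
\item $\|D\Phi_B(\dot B)\|_w\le\kappa\|\dot B\|_w$ for all $\dot B$;
\item $\|\Phi(B')-\Phi(B)\|_w<\|B'-B\|_w$ for \emph{every} matrix $B'\ne B$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $B=(b,0,0)\in\Kc$. Then $C:=\Phi(B)=\mathrm{diag}(c,1,1)$, where $c=\sqrt{1+|b|^2}\le\rho$. Differentiating $C^2=1+B^TB$ shows that the only nonzero entries of $\dot C=D\Phi_B(\dot B)$ are
\[
\dot C_{11}=\frac{\langle b,\dot B_1\rangle}{c},\qquad \dot C_{1j}=\dot C_{j1}=\frac{\langle b,\dot B_j\rangle}{c+1}\quad(j=2,3).
\]
Hence
\[
\|\dot C\|_w^2\le\frac{c^2-1}{c^2}\,\rho^{-1}|\dot B_1|^2+(1+\rho^{-1})\frac{c-1}{c+1}\big(|\dot B_2|^2+|\dot B_3|^2\big)\le(1-\rho^{-2})\|\dot B\|_w^2 .
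\]
By continuity there are $\kappa<1$ and $r>0$ such that (1) holds within distance $r$ of $\Kc$.

For (2), write $C'=\Phi(B')$. For arbitrary $B$ and $B'$ we have $|C_j|^2-|B_j|^2=1=|C'_j|^2-|B'_j|^2$, and so
\[
G(B,B'):=\tfrac12\big(\|B'-B\|_w^2-\|C'-C\|_w^2\big)=\sum_jw_j\big(\langle C_j,C_j'\rangle-\langle B_j,B_j'\rangle-1\big).
\]
Let again $B\in\Kc$. Put $\tau=C'_{22}+C'_{33}-2$ and $c'=|C_1'|=\sqrt{1+|B_1'|^2}$. The matrix $C'-1$ is positive semidefinite. So $\tau\ge0$, with equality only if $B_2'=B_3'=0$, and $(C'_{21})^2+(C'_{31})^2\le(C'_{11}-1)\tau$. The last inequality gives $c'\le C'_{11}+\tau/2$. Since $c\le\rho$,
\[
G(B,B')=\rho^{-1}\big(cC'_{11}-\langle b,B_1'\rangle-1\big)+\tau\ \ge\ \rho^{-1}\big(cc'-\langle b,B_1'\rangle-1\big)+\tau/2 .
\]
The vectors $(c,b)$ and $(c',B_1')$ lie on the unit hyperboloid, so the last bracket is positive unless $B_1'=b$. Thus $G(B,B')>0$ for $B'\ne B$. Moreover
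\[
cc'-\langle b,B_1'\rangle\ge(c-|b|)c'\ge\frac{c'}{2\rho},\qquad\|B'\|_w\le\tr C'\le c'+\tau+2,
\]
so $G$ grows at least linearly in $B'$. By compactness there is therefore a $\lambda>0$ such that
\[
G(B,B')\ge\lambda(1+\|B'\|_w)\qquad\text{whenever } B\in\Kc\text{ and }\|B'-B\|_w\ge r .
\]

Now let $\|\tilde B-B\|_w\le\varepsilon<r$ with $B\in\Kc$. The formula for $G$ shows that $G(\tilde B,B')-G(B,B')=O(\varepsilon)(1+\|B'\|_w)$, uniformly in $B$ and $B'$. So for small $\varepsilon$ we have $G(\tilde B,B')>0$ whenever $\|B'-B\|_w\ge r$. If instead $\|B'-B\|_w<r$, then (1) holds along the segment from $\tilde B$ to $B'$, and (2) follows from it.
\end{proof}

\subsection{Proof of Theorem \ref{thm:polar}}\label{subsec:polarproof}
By Proposition \ref{prop:polar}, it is enough to show that each holomorphic pair $z_0$ has a neighborhood on which there is a polar diffeomorphism isotopic to the identity, and no other polar map.

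\begin{proof}[Proof of existence]
Represent $z_0$ as in Example \ref{ex:hol}. The identity map is polar, and its matrix $B(x)$ lies in $\Kc$ for all $x$ if we take $\rho=\max m$. For pairs $z$ near $z_0$, choose $g_0$ and $\omega$ to depend smoothly on $z$. The classes $u_j=[\eta_j]$ of the corresponding frame of $g_1$ then depend smoothly on $z$, and so does the triple $\chi$ of their $g_0$-harmonic representatives.

For a triple $a$ of $1$-forms put $\beta=\chi+da$. Using $\omega$, regard $\beta^+$ as a function with values in the $3\times3$ matrices. The same goes for $\Phi(\beta^-)$, which depends only on the Gram matrix of the forms $\beta_j^-$. Define
\[
\Psi(z,a)=\big(d^*a,\ \beta^+-\Phi(\beta^-)\big)\quad\text{modulo constants}.
\]
This is a smooth map of $z$ and of $a$ in the Sobolev space $H^6$, with values in $H^5(M;\Rb^{12})/\Rb^{12}$. It vanishes at $(z_0,a_0)$, where $a_0$ is the coclosed triple with $\chi+da_0=\eta$. Its derivative in $a$ at this point is the case $t=1$ of
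\[
L_t(a)=\big(d^*a,\ d^+a-t\,D\Phi_B(d^-a)\big)\quad\text{modulo constants},\qquad0\le t\le1 .
\]

The self-dual and anti-self-dual parts of a decomposable $2$-form have equal norms. With Lemma \ref{lem:contract}(1), this shows that the symbol of the underlying differential operator is injective. There are $12$ equations for $12$ unknowns, so the operator is elliptic. Hence $L_t$ is Fredholm, with index independent of $t$. Since $b_1(M)=0$, Hodge theory shows that $L_0$ is bijective. Suppose that $L_1a=0$. The functions $d^*a$ and $d^+a$ are $L^2$-orthogonal to the constants. So $d^*a=0$, and by \eqref{eq:stokes} applied to each column,
\[
\int_M\|d^+a\|_w^2\,d\nu\le\kappa^2\int_M\|d^-a\|_w^2\,d\nu=\kappa^2\int_M\|d^+a\|_w^2\,d\nu .
\]
Hence $da=0$ and $a=0$. Thus $L_1$ is bijective.

The implicit function theorem gives solutions $a(z)$ of $\Psi=0$ for $z$ near $z_0$. After shrinking the neighborhood, $\beta^-$ is everywhere within $\varepsilon$ of $\Kc$. The equation is then elliptic at $a(z)$, so $a(z)$ is smooth and depends continuously on $z$ in the $C^\infty$ topology.

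We have $\beta^+=\Phi(\beta^-)+K$ for a constant matrix $K$, and we claim that $K=0$. Regard $K$ as a triple of parallel forms. Then $\tilde\beta=\beta-K$ is closed and satisfies $\tilde\beta_i\wedge\tilde\beta_j=\delta_{ij}\nu$. So its classes are orthonormal, like the $u_j$. They also have the same components in $P_0^\perp$ as the $u_j$. Therefore $(\pi-K)^T(\pi-K)=\pi^T\pi$. Both $\pi$ and $\pi-K=\int\Phi(\beta^-)\,d\nu$ are symmetric and positive definite, so $K=0$.

By (K1), $\beta$ is a frame of a Ricci-flat metric with volume form $\nu$ and period $P_1$. By continuity this metric lies in our component. So (K3) gives a diffeomorphism $F\in\Fc$, isotopic to the identity, with $F^*\eta_j=\beta_j$. It is polar.
\end{proof}

\begin{proof}[Proof of uniqueness]
Let $f\in\Fc$ be any polar map. Let $B'$ and $B$ be the matrices of anti-self-dual parts for $f$ and $F$. The forms $\gamma_j=f^*\eta_j-F^*\eta_j$ are bounded and exact. By \eqref{eq:stokes} and \eqref{eq:polar},
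\[
0=\sum_jw_j\int_M\gamma_j\wedge\gamma_j=\int_M\big(\|\Phi(B')-\Phi(B)\|_w^2-\|B'-B\|_w^2\big)\,d\nu .
\]
By Lemma \ref{lem:contract}(2), $B'=B$ almost everywhere. Hence $\gamma_j=0$ for all $j$, and $f=F$ by Lemma \ref{lem:rigid}.
\end{proof}

\subsection{Potentials that do not work}
We recall the definitions of \cite{FL26} for $f\in\Fc$. Let $\sigma_1\ge\dots\ge\sigma_4$ be the singular values of $Df$. Let $\Dil_k$ be the essential supremum of $\sigma_1\cdots\sigma_k$, so that $\Dil_0=\Dil_4=1$. Then
\[
\TE(f)^2=\sum_{k=1}^4(\log\Dil_k-\log\Dil_{k-1})^2 .
\]
Define the energies $\En_k$ and the complex numbers $y_i$ by
\[
\int_M\prod_i(1+t\sigma_i^2)\,d\nu=1+\En_1t+\En_2t^2+\En_3t^3+t^4=\prod_i(1+ty_i).
\]
Then $\HE(f)^2=H(\En_1,\En_2,\En_3):=\frac14\sum_i(\log y_i)^2$, with the principal branch of the logarithm. The function $H$ is smooth and strictly increasing in each of its three positive arguments \cite{BNST17}. For $c=\cosh\theta$ we have
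\begin{equation}\label{eq:H}
H(4c,\,2+4c^2,\,4c)=\theta^2,
\end{equation}
since the corresponding polynomial is $(1+te^\theta)^2(1+te^{-\theta})^2$.

\begin{proof}[Proof of Theorem \ref{thm:fail}]
Consider a pair with $\theta_1>\theta_2$. Let $\eta$ be a principal frame and put $c=c_1>1$. The $g_0$-harmonic representative of $u_1$ is $c\,\omega_1+\xi$, where $\xi$ is anti-self-dual and harmonic. Put
\[
e:=\tfrac12\big\|\sqrt{1+|\xi|^2}-c\big\|_{L^2}.
\]
This number depends continuously on the pair.

We claim that $e>0$. Otherwise $|\xi|$ is a nonzero constant. A multiple of $\xi$ then makes $g_0$ almost K\"ahler for the opposite orientation. By Sekigawa's theorem \cite{Sek87}, a compact almost K\"ahler Einstein manifold of nonnegative scalar curvature is K\"ahler. So $\xi$ is parallel. This is impossible, as all parallel $2$-forms are self-dual.

Let $f\in\Fc$ and write $f^*\eta_1=c\,\omega_1+\xi+\gamma$ with $\gamma$ exact. By \eqref{eq:CB}, the function $m:=|C_f\eta_1|$ satisfies
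\[
m=|c\,\omega_1+\gamma^+|=\sqrt{1+|\xi+\gamma^-|^2}.
\]
Hence $|\sqrt{1+|\xi|^2}-c|\le|\gamma^+|+|\gamma^-|$ almost everywhere, and \eqref{eq:stokes} gives $\|\gamma^+\|_{L^2}\ge e$. Since $\gamma^+$ is $L^2$-orthogonal to $\omega_1$, we get
\begin{equation}\label{eq:moments}
\int_Mm\,d\nu\ge c,\qquad\int_Mm^2\,d\nu\ge c^2+e^2 .
\end{equation}
By Example \ref{ex:linear}, $m\le\cosh\log(\sigma_1\sigma_2)$.

Of the four differences in the definition of $\TE$, the first two add up to $\log\Dil_2$ and the last two to $-\log\Dil_2$. Therefore
\[
\TE(f)\ge\log\Dil_2\ge\arccosh\sqrt{c^2+e^2}>\theta_1 .
\]
For $\HE$ we have, coefficient by coefficient,
\[
\prod_i(1+t\sigma_i^2)\ge(1+t\sigma_1\sigma_2)^2(1+t\sigma_3\sigma_4)^2\ge(1+2mt+t^2)^2 .
\]
Integrating, and using \eqref{eq:moments} and \eqref{eq:H}, we obtain
\[
\HE(f)^2\ge H(4c,\,2+4c^2+4e^2,\,4c)>\theta_1^2 .
\]
The two lower bounds in terms of $c$ and $e$ are independent of $f$ and continuous in the pair. For a holomorphic pair of distinct points we have $d=\theta_1>\theta_2$. So both infima exceed $d$ on a neighborhood of such a pair.
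\end{proof}

\begin{remark}[{\bf $\inf\HE$ is not a metric}]
The second problem in \cite[\S3]{FL26} asks for which manifolds the infimum of $\HE$ defines a path metric on Riemannian metrics modulo isotopy. For the K3 manifold and volume-preserving maps, it does not satisfy the triangle inequality. Indeed, join a holomorphic pair of distinct points by the unit speed geodesic $h_s$ of Ricci-flat K\"ahler metrics given by (K2). The identity $(M,h_s)\to(M,h_{s+\varepsilon})$ is holomorphic, so its pointwise polynomial is $(1+2mt+t^2)^2$. Here $m=1+O(\varepsilon^2)$ and $\int m\,d\nu=\cosh\varepsilon$. By \eqref{eq:H} this map has $\HE^2=\varepsilon^2+O(\varepsilon^4)$, uniformly in $s$. The triangle inequality, applied to fine subdivisions, would give $\inf\HE\le d$ for the endpoints. This contradicts Theorem \ref{thm:fail}.
\end{remark}

\section{Hyperk\"ahler manifolds}

Farb and Looijenga also raise the possibility of an extremal description of the distance for hyperk\"ahler manifolds in general. Our construction provides one.

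Let $N$ be a closed simply connected $4n$-manifold. Let $g_0,g_1$ lie in one component of the space of unit volume metrics on $N$ with holonomy $\mathrm{Sp}(n)$. Their spaces $\Hc_i$ of parallel $2$-forms again have dimension $3$. Give $H^2(N;\Rb)$ the Beauville--Bogomolov--Fujiki form, scaled so that the maps $\Hc_i\to H^2(N;\Rb)$ are isometric. The periods of $g_0$ and $g_1$ lie in the symmetric space of $\mathrm{O}(3,b_2(N)-3)$, and $d$ is defined as before. Let $C_f(x)\alpha$ be the orthogonal projection of $(f^*\alpha)_x$ to $\Hc_0$. The definitions of $\Fc$, $A_k$, $\AEx$ and of the frame $\omega$ in \eqref{eq:GS} are unchanged. In the definition of unobstructed frames, replace roots by the MBM classes of Amerik and Verbitsky \cite[\S2.2]{AV15}. Finally, the \emph{mass} of a $2$-form is the integral of $\sum|\lambda_i|$, where $\sum\lambda_i\,e^{2i-1}\wedge e^{2i}$ is its normal form in an orthonormal basis.

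\begin{theorem}[{\bf Hyperk\"ahler version of the Main Theorem}]\label{thm:hk}
Almost every frame $\eta$ of $g_1$ is unobstructed. For each unobstructed frame, a real-analytic diffeomorphism $F_\eta\in\Fc$ minimizes all three area dilatations. The distance formula \eqref{eq:main} holds. Up to isometries of $g_1$, the map $F_\eta$ is the only diffeomorphism $f\in\Fc$ that minimizes both the $g_0$-mass of $f^*\eta_1$ and the $g_1$-mass of $f_*\omega_3$.
\end{theorem}

\begin{proof}
We use the following facts from \cite[\S\S2--4]{AV15}; for the Torelli theorem see also \cite{Loo21}. The K\"ahler cone is a component of the complement, in the positive cone, of the hyperplanes orthogonal to MBM classes of type $(1,1)$. Yau's theorem replaces one member of a frame by a form in any K\"ahler class of square $1$ for the corresponding complex structure, keeping the other two members and the volume form. The period map is injective on each component of the space of such metrics modulo isotopy, and no period is orthogonal to an MBM class.

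With these facts, the proof of Lemma \ref{lem:generic}(1) shows that almost every frame is unobstructed, and the construction of $J_k,\beta_k,h_k$ and $F=F_\eta$ in Theorem \ref{thm:extremal} applies unchanged. For any $2$-form $\alpha$,
\[
\langle\alpha,\omega_j\rangle\,\omega_j^{2n}=\alpha\wedge\omega_j^{2n-1}.
\]
With Fujiki's relation this gives \eqref{eq:mean}, and hence the bounds $A_k\ge r_1\cdots r_k$. It also shows that $\langle\alpha,\omega_j\rangle$ is the same for every metric that has $\omega_j$ in a frame. For $j\ge k$ we may thus compute $\langle\beta_k,\omega_j\rangle$ with $h_{k-1}$. As $\beta_k$ is K\"ahler for $J_k$, this number is zero for $j>k$ and positive for $j=k$. So $C_F$ is triangular, and $A_k(F;\eta)=r_1\cdots r_k$. The proof of Theorem \ref{thm:main}(2) now gives \eqref{eq:main}.

On a K\"ahler manifold, the integrand of the mass of $\alpha$ is at least the inner product of $\alpha$ with the K\"ahler form. Equality holds exactly when $\alpha$ is a semipositive $(1,1)$-form. The forms $F^*\eta_1$ and $F_*\omega_3$ are K\"ahler for parallel complex structures of $g_0$ and $g_1$ respectively. So they minimize mass in their classes. Suppose that a diffeomorphism $f\in\Fc$ also minimizes both masses. Then $f^*\eta_1$ and $f_*\omega_3$ are K\"ahler for the same complex structures, with the same classes and volume forms as for $F$. By Calabi's uniqueness theorem they equal $F^*\eta_1$ and $F_*\omega_3$. So $\phi=F^{-1}\circ f$ preserves $\beta_1$ and $\omega_3$, and therefore $J_2$. By Calabi's theorem it preserves $\beta_2$. It then preserves $J_3$, and hence $\beta_3$. Thus $\phi$ is an isometry of $h_3=F^*g_1$.
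\end{proof}

We end with the question that Theorem \ref{thm:polar} leaves open.

\begin{problem}
Is $\inf_{f\in\Fc}\PE(f)=d(g_0,g_1)$ for every pair in $\Teich(M)$? For which pairs does a polar map exist?
\end{problem}

\end{document}
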